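\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A greedy strategy for the weak and strong $k$-connectivity games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ferber and Hefetz proved that, for fixed $k \geq 2$ and large $n$, Maker can build a $k$-vertex-connected spanning subgraph of $K_n$ in the optimal number of moves, $\lfloor kn/2 \rfloor + 1$. We give a short, self-contained proof. For $k \geq 3$, Maker builds a bounded number of long paths and then raises all degrees to $k$ greedily. Changing one move of this strategy also proves their theorem on the strong game.
\end{abstract}

\section{Introduction}

A positional game is given by a finite set, the \emph{board}, and a family of its subsets, the \emph{winning sets}. Two players alternately claim one free element of the board. In the \emph{strong game} the players are Red, who starts, and Blue, and whoever first owns a winning set wins. In the \emph{weak game}, or \emph{Maker-Breaker game}, Maker tries to occupy a winning set and Breaker only tries to stop her.

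We consider the $k$-vertex-connectivity game $(E(K_n), \mathcal{C}_n^k)$, whose winning sets are the edge sets of the $k$-vertex-connected spanning subgraphs of $K_n$. Here $k$ is fixed and $n$ is large. Maker wins in $n-1$ moves when $k=1$, by Lehman's theorem~\cite{Lehman}, and in $n+1$ moves when $k=2$, by the Hamilton cycle strategy of Hefetz and Stich~\cite{HS}. For $k \geq 3$, Hefetz, Krivelevich, Stojakovi\'c and Szab\'o~\cite{HKSS} showed that $kn/2 + o(n)$ moves suffice. The exact answer is due to Ferber and Hefetz.

\begin{theorem}[\cite{FH}] \label{th:weak}
For every $k \geq 2$ and all sufficiently large $n$, Maker can win the weak game $(E(K_n), \mathcal{C}_n^k)$ in at most $\lfloor kn/2 \rfloor + 1$ moves, whichever player starts.
\end{theorem}

A faster win would require a $k$-regular graph. The last edge of such a graph is determined by the others, so Breaker can block it, and the bound is tight. Ferber and Hefetz also solved the strong game.

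\begin{theorem}[\cite{FH}] \label{th:strong}
For every $k \geq 3$ and all sufficiently large $n$, Red can win the strong game $(E(K_n), \mathcal{C}_n^k)$ in at most $\lfloor kn/2 \rfloor + 1$ moves. Moreover, he can do so before Blue's graph reaches minimum degree $k$.
\end{theorem}

In~\cite{FH}, Maker splits the vertices into $k-1$ parts, builds a Hamilton cycle with a chord in each, and plays a matching game between every two parts; see~\cite{CFKL} for a similar construction on random boards. That proof uses the strategy of~\cite{HS}, which has to be modified when $k=3$, and a minimum degree result of~\cite{HKSS}. It also needs a separate scheme in each of three stages to protect vertices from Breaker. The strong game requires a further auxiliary game.

We reprove both theorems without using any earlier result. The main change is the target graph. For $k \geq 3$ we replace the cycles by paths which need not cover all the vertices, and which can therefore be built greedily. Once the paths are linked to one another, a local rule on the remaining edges ensures that minimum degree $k$ implies $k$-connectivity. This rule forbids only a small fraction of the edges at each vertex. What is left is a minimum degree game on a single dense board.

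Several ideas are taken from~\cite{FH}. One is to give priority to vertices of large degree in Breaker's graph. Another is to raise all degrees to $k-1$ and finish with a matching, a plan sketched there for the minimum degree game. The greedy rule of Lemma~\ref{lem:matching} and its effect on the maximum degree appear there too; we analyse the rule differently, which lets us forbid linearly many edges at each vertex. In the strong game we follow~\cite{FH} in saving a vertex of large Blue degree for the end. For $k=2$ we merge the edges of a matching into a path, as in~\cite{HKSS}, and count obstructing edges as Clemens and Mikala\v{c}ki do in~\cite[Section~4]{CM}.

Section~\ref{sec:family} describes the target graphs and Section~\ref{sec:aux} treats the one auxiliary game we need. Theorems~\ref{th:weak} and~\ref{th:strong} are proved in Sections~\ref{sec:weak} and~\ref{sec:strong}, and Section~\ref{sec:remarks} contains two remarks.

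\subsection{Notation and terminology}

We write $d_G(v)$ for the degree of $v$ in a graph $G$, and $\delta(G)$ and $\Delta(G)$ for the minimum and maximum degree. During a game, $M$ denotes the current graph of Maker (or Red) and $B$ that of Breaker (or Blue), both on the vertex set of $K_n$. An edge belonging to neither is \emph{free}. Constants hidden in $O(1)$ depend only on $k$.

\section{A family of $k$-vertex-connected graphs} \label{sec:family}

Let $\mathcal{G}_k$ consist of the graphs $G$ with $\delta(G) \geq k$ that contain vertex-disjoint induced paths $P_1, \ldots, P_t$, for some $t \geq k$, with the following properties.
\begin{description}
\item[(i)] Every two of the paths are joined by an edge.
\item[(ii)] The set $W$ of vertices on none of the paths is independent.
\item[(iii)] For every $i$, each vertex outside $P_i$ has at most one neighbor on $P_i$.
\end{description}

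\begin{proposition} \label{prop:connected}
Every $G \in \mathcal{G}_k$ is $k$-vertex-connected.
\end{proposition}

\begin{proof}
Let $S$ be a set of fewer than $k$ vertices. Some $P_i$ avoids $S$, and by (i) all such paths lie in one component of $G - S$. Suppose that $X$ is another component. Then every $P_i$ containing a vertex of $X$, or a neighbor of one, meets $S$. Each vertex of $W$ has neighbors on at least $k$ different paths, so $X \cap W = \emptyset$.

Hence $X$ meets one of the paths, say $P$. Let $v \in X \cap P$. The neighbors of $v$ in $W$ belong to $S$, and its other neighbors outside $P$ lie on distinct paths, each of which meets $S$. Therefore $|S \setminus P| \geq k - d_P(v)$. If $X$ contains an end of $P$, take $v$ to be this end; as $P$ meets $S$, we get $|S| \geq (k-1) + 1$. Otherwise $S$ meets $P$ on both sides of $v$, and $|S| \geq (k-2) + 2$. Both cases contradict $|S| < k$.
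\end{proof}

\section{An auxiliary game} \label{sec:aux}

The following game is played on a graph $F$. In each round Maker deletes two non-adjacent vertices, and then her opponent adds at most one edge between the remaining vertices. In our applications Maker is building a matching, and $F$ records the pairs she cannot claim.

\begin{lemma} \label{lem:matching}
Suppose that initially $F$ has $m$ vertices and $\Delta(F) \leq m/20$. Then Maker can play until at most two vertices remain, in such a way that, whenever it is her turn and $s \geq 3$ vertices remain, the average degree $a_s$ satisfies
\begin{equation} \label{eq:average}
a_s \leq 1 + \frac{s-2}{20}.
\end{equation}
\end{lemma}

\begin{proof}
Maker deletes a vertex $u$ of maximum degree, together with a vertex $v$ of maximum degree among the non-neighbors of $u$. Let $F_s$ be the graph she faces when $s$ vertices remain.

We first show that \eqref{eq:average} holds in every position she reaches. It holds for $s = m$. Suppose that it holds for some $s \geq 5$ and that Maker deletes $u$ and $v$ from $F_s$. We claim that $d(u) + d(v) \geq 2a_s$. If $d(u) \leq s/2 - 1$, then at least half of the vertices have degree at most $d(v)$ and the rest have degree at most $d(u)$, which gives the claim. Otherwise $d(u) \geq (s-1)/2 \geq 2a_s$. The last inequality follows directly from \eqref{eq:average} if $s \geq 6$, and if $s = 5$ it holds because \eqref{eq:average} allows at most two edges. By the claim,
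\[
(s-2)a_{s-2} \leq sa_s - 2\bigl(d(u) + d(v)\bigr) + 2 \leq (s-4)a_s + 2 \leq (s-2)\Bigl(1 + \frac{s-4}{20}\Bigr),
\]
which is \eqref{eq:average} for $s-2$.

Now suppose that Maker cannot follow her rule in $F_s$, where $s \geq 3$. Then $\Delta(F_s) = s-1$, so $sa_s \geq 2(s-1)$, and \eqref{eq:average} forces $s \geq 20$. If the opponent's new edge ever raises the maximum degree, Maker's reply deletes an end of that edge. So a move of the opponent followed by her reply never raises the maximum degree. It follows that every earlier graph $F_r$ had $\Delta(F_r) \geq s-2$. In particular $m \geq 20(s-2) \geq 3s$, so the play passed through $F_{3s}$. Each of the $s$ rounds leading from $F_{3s}$ to $F_s$ lowered the number of edges by at least $s-3$. Hence $F_{3s}$ had at least $s(s-3)$ edges, that is, $a_{3s} \geq 2(s-3)/3$. As $s \geq 20$, this contradicts \eqref{eq:average}.
\end{proof}

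\section{The Maker-Breaker $k$-vertex-connectivity game} \label{sec:weak}

\begin{proof}[Proof of Theorem~\ref{th:weak} for $k \geq 3$]
Put
\[
\varepsilon = \frac{1}{100k}, \qquad t = \frac{2k}{\varepsilon} = 200k^2, \qquad \ell = \Bigl\lfloor \frac{(1 - 2\varepsilon)n}{t} \Bigr\rfloor .
\]
Call a vertex $v$ \emph{open} if $d_M(v) < k$, and \emph{full} otherwise. Call it \emph{heavy} if $d_B(v) \geq \varepsilon n$, and \emph{light} otherwise. All but at most two of Maker's moves will join two open vertices. Thus Breaker never has more than $kn$ edges, and only $O(1)$ vertices ever become heavy.

Maker will begin by building disjoint paths $P_1, \ldots, P_t$ with $\ell$ vertices each. The set $W$ of remaining vertices satisfies $2\varepsilon n \leq |W| \leq 3\varepsilon n$. From then on, an edge $uv$ is \emph{legal} if $u$ and $v$ are not both in $W$ and neither has an $M$-neighbor on a path $P_i$ containing the other. It is \emph{available} if it is legal and free. Claiming legal edges keeps the paths induced and preserves properties (ii) and (iii) of Section~\ref{sec:family}.

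Suppose that $v$ is open and $\Delta(M) \leq k+1$. The paths containing a neighbor of $v$ have at most $(k-1)\ell$ vertices in total, and at most $(k+1)\ell$ vertices have a neighbor on any one path. Since $2k\ell \leq \varepsilon n$, we obtain:
\begin{description}
\item[$(*)$] The edge $uv$ is legal for all but at most $4\varepsilon n$ vertices $u$, and for all but at most $\varepsilon n$ if $v \notin W$. If $v$ is light, then $uv$ is available for all but at most $5\varepsilon n$ vertices $u$.
\end{description}
Maker's strategy has three stages.

\medskip
\noindent\textbf{Stage I}: Maker builds $P_1, \ldots, P_t$ one after another. She starts each path at an unused light vertex and repeatedly joins its newest vertex to an unused light vertex. There is one exception. When about to start $P_{t/4+1}$, she fixes a vertex $z$ of maximum degree in $B$, and if $z$ is unused she starts this path at $z$. Either way, $z \notin W$.

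Next she joins every two paths by an edge whose ends have so far met only path edges. Finally, she claims available edges from $z$ to open vertices until $z$ is full.

\medskip
\noindent\textbf{Stage II}: Maker picks an open heavy vertex $v$ (a \emph{heavy move}) or, if there is none, a vertex $v$ with $d_M(v) \leq k-2$ (a \emph{light move}). She claims an available edge $uv$ with $d_M(u)$ as small as possible. She repeats this until, on her turn, there is no vertex to pick.

\medskip
\noindent\textbf{Stage III}: Let $F$ be the graph of unavailable edges between open vertices. Maker follows Lemma~\ref{lem:matching} on $F$, claiming $uv$ whenever it tells her to delete $u$ and $v$, until one or two open vertices remain. She then makes each of these full by claiming any available edge at it.

\medskip
We now check that each stage can be carried out.

\medskip
\noindent\textbf{Stage I}: At least $2\varepsilon n - O(1)$ light vertices are always unused. Apart from $z$, the vertex from which a path is to be extended has degree at most $\varepsilon n + 1$ in $B$, so a suitable free edge exists. When $z$ is chosen, Breaker has at most $n/4$ edges and at least $3n/4$ vertices are unused, so a path can be started at $z$ as well.

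The rest of the stage takes $O(1)$ moves. To join two paths Maker has at least $(\ell - t)^2 > kn$ candidate edges, so one of them is free. It is legal, and its ends are open since $k \geq 3$. While she fills $z$, we have $d_B(z) \leq |E(B)| \leq (1 - 2\varepsilon)n + O(1)$, and only $O(1)$ vertices are full. As $z \notin W$, by $(*)$ there are at least $\varepsilon n - O(1)$ choices for each of these edges.

When $z$ was chosen, every vertex $v \neq z$ satisfied $2d_B(v) \leq d_B(v) + d_B(z) \leq n/4 + 1$. At most $3n/4 + O(1)$ rounds of Stage I followed. So at the start of Stage II,
\begin{equation} \label{eq:degree}
d_B(v) \leq 7n/8 + O(1) \quad \text{for every open vertex } v.
\end{equation}

\noindent\textbf{Stage II}: We show by induction that Maker can always move and that her edge joins two open vertices. Suppose that this has been so up to now. Each heavy vertex is picked at most $k$ times, so there have been $O(1)$ heavy moves. While some open vertex is heavy, Maker makes only heavy moves. Hence \eqref{eq:degree} still holds, with a larger constant.

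A light move does not make $v$ full. If it makes $u$ full then, by the choice of $u$ and by $(*)$, at most $5\varepsilon n$ vertices had degree at most $k-2$ in $M$ just before it. Every light move from then on raises the degree of one of these vertices, so there are at most $5k\varepsilon n = n/20$ such moves. Thus at most $n/20 + O(1)$ vertices are full.

Consequently, for the vertex $v$ that Maker picks next, the number of vertices $u$ such that $u$ is full or $uv$ is unavailable is at most
\[
n/20 + 7n/8 + 4\varepsilon n + O(1) < n .
\]
Some available edge therefore joins $v$ to an open vertex, which completes the induction.

\medskip
\noindent\textbf{Stage III}: At the start of this stage there are $m \geq 0.9n$ open vertices, all light and of degree $k-1$ in $M$. By $(*)$ we have $\Delta(F) \leq 5\varepsilon n \leq n/60 \leq m/20$. Whether $uv$ is legal depends only on the $M$-neighborhoods of $u$ and $v$, and these no longer change while both vertices are open. So $F$ gains only the edges claimed by Breaker, and Lemma~\ref{lem:matching} applies. It leaves $r \in \{1,2\}$ open vertices. Their degrees in $B$ are at most $\varepsilon n + n/2 + O(1)$, and $\Delta(M) \leq k+1$ before each remaining move. By $(*)$, Maker finds the last edges she needs.

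\medskip
Maker's final graph belongs to $\mathcal{G}_k$, so it is $k$-vertex-connected by Proposition~\ref{prop:connected}. When $r$ open vertices remained she had $(kn - r)/2$ edges. In total she has therefore made at most $(kn + r)/2 = \lfloor kn/2 \rfloor + 1$ moves.
\end{proof}

The case $k=2$ follows from~\cite{HS}, as noted in~\cite{FH}. Since a Hamilton cycle is not required, there is also a short direct argument.

\begin{proof}[Proof of Theorem~\ref{th:weak} for $k = 2$]
Maker builds a Hamilton path and then adds at most two edges.

\medskip
\noindent\textbf{Stage I}: Using Lemma~\ref{lem:matching} with $F = B$, Maker claims a matching that misses at most two vertices. Let $Z$ consist of the missed vertices and the ends of Breaker's first four edges. While some vertex of $Z$ has degree less than $2$ in $M$, she joins it to an end of another path of $M$. This takes $O(1)$ moves, and it is possible because there are $n - O(1)$ ends while Breaker has $n/2 + O(1)$ edges. Now $M$ consists of $n/2 - O(1)$ disjoint paths and has no isolated vertex.

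\medskip
\noindent\textbf{Stage II}: Maker merges these paths. On her turn, let $p$ be their number. Call an edge of $B$ \emph{bad} if it joins ends of different paths. Let $b$ be the number of bad edges and $b(v)$ the number at $v$. While $p \geq 3$ she maintains $b \leq 2p-3$, which holds initially. She takes an end $u$ maximizing $b(u)$. Among the $2p-2 > b$ ends of the other paths she takes $v$ with $uv$ free and $b(v)$ as large as possible, and claims $uv$. This removes at least $b(u) + b(v)$ bad edges, and Breaker then adds at most one.

Let $p \geq 4$. If $b(u) + b(v) \geq 3$, the bound is maintained. Otherwise there are two cases.
\begin{itemize}
\item If $b(u) = 2$ and $b(v) = 0$, then all bad edges lie among $u$, the other end of its path, and the two vertices joined to $u$ by bad edges. Each of these meets at most two bad edges, so $b \leq 4 \leq p$.
\item If $b(u) \leq 1$, then the bad edges form a matching, so $b \leq p$. If moreover $b \geq 2$, then a bad edge missing $u$ has an end outside the path of $u$, so $b(v) = 1$.
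\end{itemize}
In both cases Maker removes at least $\min\{b, 2\}$ bad edges, and on her next turn there are at most $p - 1 \leq 2(p-1) - 3$.

When $p = 3$ we have $b \leq 3$, and her move removes a bad edge if there is one. So $b \leq 3$ also when $p = 2$. One of the four edges between ends of the last two paths is then free, and with her $(n-1)$st move she completes a Hamilton path $v_1 \ldots v_n$.

\medskip
\noindent\textbf{Stage III}: On Maker's next turn, put $\alpha = d_B(v_1)$ and $\beta = d_B(v_n)$. Breaker has at most $n$ edges, and his first four avoid $v_1$ and $v_n$, so $\alpha + \beta \leq n-3$. Maker claims a free edge $v_1v_j$ with $j \geq n - \alpha \geq 3$. If $j = n$ she has won. Otherwise, since $j - 1 \geq \beta + 2$, some edge $v_iv_n$ with $i < j$ is still free after Breaker's reply, and she claims it. Her $n+1$ edges form the cycle $v_1 \ldots v_j v_1$ and the ear $v_j \ldots v_n v_i$, so her graph is $2$-vertex-connected.
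\end{proof}

\section{The strong $k$-vertex-connectivity game} \label{sec:strong}

\begin{proof}[Proof of Theorem~\ref{th:strong}]
Red follows Maker's strategy for $k \geq 3$. If $kn$ is odd, he finishes while Blue has at most $(kn-1)/2$ edges, too few for minimum degree $k$.

Let $kn$ be even. Then the number of open vertices in Stage III is even, so on one of Red's turns exactly four remain. Each player has made $kn/2 - 2$ moves at this point. By \eqref{eq:average}, at most two edges between these four vertices are unavailable. As $K_4$ has three edge-disjoint perfect matchings, one of them, say $\{uv, xy\}$, consists of available edges. Choose the labels so that $x$ has the largest degree in $B$ among the four vertices. Red claims $uv$.

Unless Blue replies with $xy$, Red claims it and wins in $kn/2$ moves, while Blue has only $kn/2 - 1$ edges. If Blue does claim $xy$, Red makes $x$ and $y$ full with two more moves, as in Stage III. Before the second of these, Blue has $kn/2$ edges, so his graph has minimum degree $k$ only if it is $k$-regular. Suppose that it is. Then $x$ had degree less than $k$ in $B$ when the labels were chosen, and hence so did $u$, $v$ and $y$. Blue's last two edges must therefore cover all four vertices. One of them is $xy$, so the other is $uv$. This is impossible, since $uv$ belongs to Red.
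\end{proof}

\section{Concluding remarks and open problems} \label{sec:remarks}

\begin{description}
\item[The positive minimum degree game on dense boards.] Let $G$ be a graph on $m$ vertices, with $m$ large and $\delta(G) \geq 19m/20$. Apply Lemma~\ref{lem:matching} to the complement of $G$ together with Breaker's first edge, and cover the last one or two vertices by arbitrary free edges. This shows that Maker, playing on $E(G)$, can cover all vertices in $\lfloor m/2 \rfloor + 1$ moves. The argument of~\cite{FH} gives this for $\delta(G) \geq m - c\log m/\log\log m$ with a small constant $c > 0$. We do not know the smallest constant that can replace $19/20$.

\item[Growing connectivity.] We have kept $k$ fixed and have not optimized any constant. How quickly may $k$ grow with $n$ if Maker is still to win in $\lfloor kn/2 \rfloor + 1$ moves?
\end{description}

\end{document}
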